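\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\ensuremath{\operatorname{Max}}}
\newcommand{\m}{\ensuremath{\operatorname{Min}}}
\newcommand{\arn}{\mathbb{A}}
\newcommand{\sub}{\mathbb{B}}
\newcommand{\cv}[1]{\widehat{#1}}
\newcommand{\Out}{\mathbb{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pref}{\preceq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A win-lose proof of the one-to-two theorem\\
for perfect-information stochastic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gimbert and Zielonka proved that finite zero-sum stochastic games with perfect
information have optimal deterministic stationary strategies as soon as certain
one-player games do. We give a simpler proof of their theorem in its general
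form, which allows partial preferences and restricted sets of strategies. From
a counterexample we extract a single win-lose condition. We then show that both
players would win in a minimal subarena on which no deterministic stationary
strategy wins.
\end{abstract}

\section{Introduction}

A player who has an optimal deterministic stationary strategy needs neither
memory nor coin tosses: one action per state is enough. Whether such strategies
exist depends on how plays are evaluated, and the question is usually much
easier for one player than for two.

The one-to-two theorem of Gimbert and Zielonka \cite[Theorem~9]{GZ16} says that
the one-player case settles the matter. It applies to classes of games closed
under two operations, subgames and splits, and the preferences may form any
preorder on distributions of reward sequences.

The proofs known to us, for deterministic games \cite{GZ05,Koz22} and for
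stochastic games \cite{GZ16,BORV23}, construct optimal strategies by induction
on the number of edges. The most direct is Kozachinskiy's \cite{Koz22}, which
treats deterministic games with total preferences. In their common outline, one
solves smaller two-player games and assembles their solutions into a pair of
strategies, only one of which is stationary. One checks that neither player can
profitably deviate from this pair. One then builds a second pair with the roles
reversed, and finishes with the interchangeability of optimal pairs.

We take optimality out of the induction. A counterexample to the theorem gives
a win-lose condition under which every deterministic stationary strategy is
beaten by another one. This is a property of a finite table of zeros and ones,
and we pass to a minimal subarena that has it. There each player turns out to
have a strategy that beats all those of the opponent, which is absurd. Thus no
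smaller two-player game has to be solved, and no assembled pair has to be proved
optimal. The one-player base case, the transfer of optimality from a split to
the original game, and interchangeability are not needed either.

The split, and its use for switching between stationary strategies
(Lemma~\ref{lem:switch}), are due to Gimbert and Zielonka \cite{GZ05,GZ16}. Our
minimal subarena is what remains of their induction. Reducing saddle points to
win-lose games by a threshold goes back to Edmonds and Fulkerson \cite{EF70} and
to Gurvich; see \cite{GN21} for the history and \cite{LR14} for more general
preferences. Our contribution is to make this reduction first, with one
upward closed set of outcome vectors that takes care of partial preferences and
of all initial states at once. The proof, in Section~\ref{sec:proof}, uses none
of the results just cited.

\section{Stochastic games with perfect information}

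We work in the model of \cite{GZ16}.

\paragraph{Notation.}
Fix a set $R$ of rewards. The set $R^\infty$ of infinite reward sequences
carries the product $\sigma$-algebra, all subsets of $R$ being measurable. A
preorder is a reflexive and transitive relation, not necessarily total.

\subsection{Arenas and strategies}

An \emph{arena} $\arn$ has a finite nonempty set $S$ of states, each controlled
by one of the players \M\ and \m. A state $s$ has a finite nonempty set
$\arn(s)$ of actions, and each $a\in\arn(s)$ determines a probability
distribution $p(s,a)$ on $S$. A triple $(s,a,t)$ with $p(s,a)(t)>0$ is a
\emph{transition} and carries a reward in $R$. The arena is \emph{deterministic}
if all transitions have probability $1$. It is a \emph{one-player} arena if one
of the players has a single action in each state he controls.

A \emph{history} is a finite sequence $s_1a_1s_2\cdots s_n$ in which every
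$(s_i,a_i,s_{i+1})$ is a transition. A \emph{strategy} of a player maps each
history ending in one of his states $s$ to a distribution on $\arn(s)$. It is
\emph{deterministic} if these distributions are Dirac measures, and
\emph{stationary} if they depend only on $s$. We abbreviate ``deterministic and
stationary'' to \emph{positional}, and regard a positional strategy as a map from
states to actions. The letters $\sigma$ and $\tau$ denote strategies of \M\ and
\m\ respectively.

\subsection{Preferences and optimal strategies}

Given $\sigma$, $\tau$ and an initial state $s$, the probability of a history
starting in $s$ is the product of the probabilities of its actions and of its
transitions. These numbers determine the law of the infinite reward sequence.
This law is the \emph{outcome} $\Out(\arn,s,\sigma,\tau)$.

A \emph{game} $G=(\arn,\Sigma,\T,\pref)$ consists of an arena, sets $\Sigma$ and
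$\T$ of strategies allowed to \M\ and \m, and a preorder $\pref$ on the outcomes
of allowed strategies. For instance, $\pref$ may compare the expectations of a
payoff function. We collect the outcomes from all initial states in a vector
\[
\Out(\sigma,\tau)=\bigl(\Out(\arn,s,\sigma,\tau)\bigr)_{s\in S}
\]
and compare vectors coordinatewise. This is again a preorder, also written
$\pref$.

Let $\sigma\in\Sigma$ and $\tau\in\T$. Then $\sigma$ is a \emph{best response} to
$\tau$ if $\Out(\sigma',\tau)\pref\Out(\sigma,\tau)$ for all $\sigma'\in\Sigma$,
and $\tau$ is a best response to $\sigma$ if
$\Out(\sigma,\tau)\pref\Out(\sigma,\tau')$ for all $\tau'\in\T$. The pair
$(\sigma,\tau)$ is \emph{optimal} if both conditions hold.

\section{From one player to two: the two usual cases}

Most applications need only the following form of the theorem.

\begin{theorem}[Gimbert and Zielonka]\label{theo:special}
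Fix a preorder $\pref$ on the probability measures on $R^\infty$, and consider
one of the following classes of games with preferences given by $\pref$:
\begin{enumerate}
\item[(a)] all arenas, with all strategies allowed;
\item[(b)] deterministic arenas, with exactly the deterministic strategies
allowed.
\end{enumerate}
If every one-player game of the class has an optimal pair of positional
strategies, then so does every game of the class.
\end{theorem}

In case (b) the outcomes are Dirac measures, so a preorder on $R^\infty$ is all
that has to be given.

\section{From one player to two: the general theorem}

\subsection{Subgames}

A \emph{subarena} $\sub$ of $\arn$ keeps all states and a nonempty set
$\sub(s)\subseteq\arn(s)$ of actions in each, with the same probabilities and
rewards. A strategy is \emph{compatible} with $\sub$ if it uses only actions of
$\sub$ after histories of $\sub$. In the \emph{subgame} $G|\sub$, the allowed
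strategies are the compatible strategies of $\Sigma$ and $\T$, restricted to
histories of $\sub$, and the preorder is the restriction of $\pref$.

A play under two compatible strategies never leaves $\sub$, so restricting them
does not change their outcomes. We therefore use the notation
$\Out(\sigma,\tau)$ in $G$ and in its subgames alike. The positional strategies
of $\sub$ are identified with those of $\arn$ that select actions of $\sub$.

\subsection{Splits}

The \emph{split} $\cv\arn$ of $\arn$ on a state $\omega$ records the action most
recently played in $\omega$. Its states are $\omega$ and copies $s_x$ of the
states $s\ne\omega$, one for each $x\in\arn(\omega)$. By convention
$\omega_x=\omega$. The state $s_x$ has the controller and the actions of $s$. A
transition $(s,a,t)$ with $s\neq\omega$ gives the transitions $(s_x,a,t_x)$ for
all $x$, and a transition $(\omega,x,t)$ gives $(\omega,x,t_x)$. Probabilities
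and rewards are copied.

Erasing indices maps histories of $\cv\arn$ to histories of $\arn$; call this
map $\pi$. A transition $(s,a,t)$ has exactly one copy leaving any given copy
of $s$. Hence a history $h$ of $\arn$ that starts in $s$ has exactly one preimage
under $\pi$ that starts in $s_x$. We denote it by $\phi_x(h)$.

\subsection{The statement}

\begin{definition}\label{def:closed}
A class $\G$ of games is \emph{closed} if the following conditions hold for each
$G=(\arn,\Sigma,\T,\pref)$ in $\G$.
\begin{enumerate}
\item[(i)] All positional strategies of $\arn$ are allowed in $G$.
\item[(ii)] All subgames of $G$ belong to $\G$.
\item[(iii)] For each state $\omega$, the class contains a game
$\cv G=(\cv\arn,\cv\Sigma,\cv\T,\pref)$ on the split of $\arn$ on $\omega$, with
the same preferences, such that for both players and all $x\in\arn(\omega)$:
if a strategy $\theta$ is allowed in $G$ then $\theta\circ\pi$ is allowed in
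$\cv G$, and if $\cv\theta$ is allowed in $\cv G$ then $\cv\theta\circ\phi_x$ is
allowed in $G$.
\end{enumerate}
\end{definition}

These are the three conditions of \cite[Definition~8]{GZ16}.

\begin{theorem}[The one-to-two theorem {\cite[Theorem~9]{GZ16}}]\label{theo:main}
Let $\G$ be a closed class of games. If every one-player game of $\G$ has an
optimal pair of positional strategies, then so does every game of $\G$.
\end{theorem}

Theorem~\ref{theo:special} follows because both of its classes are closed.
Indeed, every strategy of a subarena extends to a compatible strategy of the
whole arena, and all the operations above preserve determinism of arenas and of
strategies.

\section{From one player to two -- the proof}\label{sec:proof}

Let $\G$ satisfy the hypotheses of Theorem~\ref{theo:main}. The assumption on
one-player games is used only through the following observation.

\begin{lemma}\label{lem:response}
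In a game of $\G$, every positional strategy has a positional best response.
\end{lemma}

\begin{proof}
By symmetry, consider a positional strategy $\tau$ of \m. Keeping only the
action $\tau(s)$ in each state $s$ of \m\ gives a one-player subgame, which
belongs to $\G$. Every strategy of \M\ is compatible with it and has the same
outcomes there as against $\tau$. So an optimal positional strategy of \M\ in
this subgame is a best response to $\tau$.
\end{proof}

Next, \m\ can combine positional strategies by following $\tau_x$ whenever $x$ is
the latest action played in $\omega$. The lemma says that \M\ then gains nothing
by varying this action.

\begin{lemma}[Switching]\label{lem:switch}
Let $G=(\arn,\Sigma,\T,\pref)$ belong to $\G$, let $\omega$ be a state of \M, and
let $\tau_x$ be a positional strategy of \m\ for each $x\in\arn(\omega)$. There
are a strategy $\tilde\tau\in\T$ and a positional strategy $\sigma_0$ of \M\ such
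that, with $e=\sigma_0(\omega)$,
\[
\Out(\sigma,\tilde\tau)\pref\Out(\sigma_0,\tau_e)
\qquad\text{for all }\sigma\in\Sigma .
\]
The same holds with the players exchanged and $\pref$ reversed.
\end{lemma}

\begin{proof}
Take the game $\cv G$ of Definition~\ref{def:closed}(iii). As \m\ does not control
$\omega$, the formula $\cv\tau(s_x)=\tau_x(s)$ defines a positional strategy in
$\cv G$. Let $\zeta$ be a positional best response to $\cv\tau$, and put
\[
e=\zeta(\omega),\qquad \sigma_0(s)=\zeta(s_e),\qquad
\tilde\tau=\cv\tau\circ\phi_e\in\T .
\]
For all $\sigma\in\Sigma$ and $s\in S$,
\[
\Out(\arn,s,\sigma,\tilde\tau)
=\Out(\cv\arn,s_e,\sigma\circ\pi,\cv\tau)
\pref\Out(\cv\arn,s_e,\zeta,\cv\tau)
=\Out(\arn,s,\sigma_0,\tau_e).
\]
For the first equality, $\phi_e$ is a bijection from the histories starting in
$s$ to those starting in $s_e$. The pair $(\sigma,\tilde\tau)$ acts after $h$ as
$(\sigma\circ\pi,\cv\tau)$ acts after $\phi_e(h)$, so corresponding histories have
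the same probability and the same rewards. The inequality holds because
$\sigma\circ\pi\in\cv\Sigma$. For the last equality, $\zeta(\omega)=e$ keeps the
play among the states $t_e$, $t\in S$, where $(\zeta,\cv\tau)$ induces a copy of
the Markov chain, with its rewards, induced by $(\sigma_0,\tau_e)$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Suppose that $G=(\arn,\Sigma,\T,\pref)$ in $\G$ has no optimal pair of positional
strategies. Call a vector $u$ of outcomes of $G$ \emph{high} if \m\ has a
positional strategy $\tau^*$ such that
\[
\Out(\sigma',\tau^*)\pref u\qquad\text{for all }\sigma'\in\Sigma,
\]
and \emph{low} otherwise. By transitivity,
\begin{equation}\label{eq:mono}
\text{vectors above a high vector are high, and vectors below a low one are low.}
\end{equation}
Say that $\sigma$ \emph{beats} $\tau$ if $\Out(\sigma,\tau)$ is high, and that
$\tau$ beats $\sigma$ if it is low. Call a subarena \emph{contested} if each of
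its positional strategies, of either player, is beaten by a positional strategy
of the opponent in that subarena.

\paragraph{The arena $\arn$ is contested.}
A positional $\tau$ is beaten by a positional best response to it: take
$\tau^*=\tau$. Now let $\sigma$ be positional and let $\tau$ be a positional best
response to it. If $\Out(\sigma,\tau)$ were high, with witness $\tau^*$, we would
have
\[
\Out(\sigma',\tau^*)\pref\Out(\sigma,\tau)\pref\Out(\sigma,\tau')
\qquad\text{for all }\sigma'\in\Sigma,\ \tau'\in\T .
\]
Taking $\tau'=\tau^*$ shows that $\sigma$ is a best response to $\tau^*$, and
taking $\sigma'=\sigma$ shows that $\tau^*$ is a best response to $\sigma$. This
contradicts the choice of $G$, so $\tau$ beats $\sigma$.

\paragraph{Both players win in a minimal contested subarena.}
Let $\sub$ be a contested subarena that is minimal for inclusion. If \M\ had only
one positional strategy in $\sub$, a positional strategy beating it would itself
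be unbeaten. So \M\ controls a state $\omega$ with $|\sub(\omega)|\ge2$.

For $x\in\sub(\omega)$, keep only the action $x$ in $\omega$. By minimality the
resulting subarena is not contested. Every positional strategy of \M\ is still
beaten in it, since \m\ has lost no action. Hence the unbeaten strategy belongs to
\m: some positional $\tau_x$ of $\sub$ beats every positional $\sigma$ of $\sub$
with $\sigma(\omega)=x$.

Apply Lemma~\ref{lem:switch} to $G|\sub$ and these strategies $\tau_x$. The vector
$\Out(\sigma_0,\tau_e)$ is low because $\sigma_0(\omega)=e$. By \eqref{eq:mono},
the strategy $\tilde\tau$ therefore beats every strategy of \M\ in $G|\sub$.

About high and low vectors, this argument used only \eqref{eq:mono} and the
choice of $\sub$. Both are unchanged if we exchange the players, reverse $\pref$
and swap ``high'' with ``low''. So \M\ likewise has a strategy $\tilde\sigma$ in
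$G|\sub$ that beats every strategy of \m\ in $G|\sub$. Then
$\Out(\tilde\sigma,\tilde\tau)$ is both high and low, a contradiction.
\end{proof}

\section{Final remarks}

To treat a game $G$, the proof needs positional best responses in only three
games: $G$ itself and two splits of one subgame of $G$, one for each player.

Neither of these two splits can be spared: the theorem fails if
Definition~\ref{def:closed}(iii) is required only for the states of one player,
say \M. Let \M\ choose a bit in his only state $\omega$ and move to a state $\nu$.
There \m\ chooses a bit and moves to a sink. The chosen bits are the rewards, and
the loop on the sink has a third reward. Player \M\ maximizes the probability
that the reward sequence begins with $01$ or $10$, and all strategies are
allowed. No positional pair is optimal, since from $\omega$ the loser can always
change his bit. Now close this game under subgames and splits on $\omega$. In a
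one-player game of the resulting class, only the plays from $\omega$ matter, and
they involve at most one decision, taken in a fixed state. So all these
one-player games have optimal positional pairs.

Finally, Lemma~\ref{lem:switch} depends on $\zeta$ selecting a single action in
$\omega$. This too is essential, as the one-to-two theorem has no analogue for
randomized stationary strategies \cite{BORV23,DM26}.

\begin{thebibliography}{BORV23}

\bibitem[BORV23]{BORV23}
P.~Bouyer, Y.~Oualhadj, M.~Randour and P.~Vandenhove.
Arena-independent finite-memory determinacy in stochastic games.
\emph{Logical Methods in Computer Science}, 19(4:18), 2023. arXiv:2102.10104.

\bibitem[DM26]{DM26}
M.~Dantam and R.~Mayr.
Mean-payoff-parity and lifting strategies from MDPs to 2-player stochastic games.
In \emph{CONCUR 2026}. arXiv:2606.19324.

\bibitem[EF70]{EF70}
J.~Edmonds and D.~R. Fulkerson.
Bottleneck extrema.
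\emph{Journal of Combinatorial Theory}, 8:299--306, 1970.

\bibitem[GN21]{GN21}
V.~Gurvich and M.~Naumova.
Polynomial algorithms computing two lexicographically safe Nash equilibria in
finite two-person games with tight game forms given by oracles.
arXiv:2108.05469, 2021.

\bibitem[GZ05]{GZ05}
H.~Gimbert and W.~Zielonka.
Games where you can play optimally without any memory.
In \emph{CONCUR 2005}, LNCS 3653, pages 428--442.

\bibitem[GZ16]{GZ16}
H.~Gimbert and W.~Zielonka.
Optimal deterministic stationary strategies in perfect-information stochastic
games with global preferences. arXiv:1611.08487, 2016.

\bibitem[Koz22]{Koz22}
A.~Kozachinskiy.
One-to-two-player lifting for mildly growing memory.
In \emph{STACS 2022}, LIPIcs 219, pages 43:1--43:21. arXiv:2104.13888.

\bibitem[LR14]{LR14}
S.~Le~Roux.
From winning strategy to Nash equilibrium.
\emph{Mathematical Logic Quarterly}, 60:354--371, 2014. arXiv:1203.1866.

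\end{thebibliography}

\end{document}
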